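\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\title{On the largest part in the reducibility type of a trinomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a polynomial in $\Q[x]$ $d$-smooth if its irreducible factors all have degree at most $d$, and let $M(d)$ be the largest degree of a $d$-smooth binomial. We determine $M(d)$, and show for every $d$ that there are infinitely many $d$-smooth trinomials $x^n+Ax^m+B$ of degree $2M(d)$, but only finitely many, up to scaling by algebraic numbers, of all larger degrees together. For $d\leq5$ there are no exceptions: a trinomial of degree above $16$ has an irreducible factor of degree at least $4$, one of degree above $48$ has an irreducible factor of degree at least $6$, and both bounds are sharp. We list all $3$-smooth trinomials of degree at least $12$. We also prove a conjecture of Bremner and Ulas on $x^n+Ax+B$ when $A$ has few prime factors.
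\end{abstract}
\maketitle

\section{Introduction}
Throughout, $f(x)=x^n+Ax^m+B$ has rational coefficients, $AB\neq0$ and $n\geq2m>0$. The {\it reducibility type} of $f$ is the list of the degrees of its irreducible factors over $\Q$. We call a polynomial {\it $d$-smooth} if no part of its type exceeds $d$. For instance,
\[ x^{16}-4112x^8+65536=\prod_{u=1,2}(x^2-2u^2)(x^2+2u^2)(x^2+2ux+2u^2)(x^2-2ux+2u^2) \]
is $2$-smooth.

Bremner and Ulas~\cite{BU} decided for a number of small exponents which types occur, by finding the rational points on curves of genus at most $2$. They showed, for example, that $x^5+Ax^2+B$ and $x^6+Ax+B$ are never $2$-smooth. Schinzel~\cite{Sch1} had described the reducible trinomials over a number field, apart from a finite set for each pair $(n,m)$, and in \cite{Sch2,Sch3} he studied the cofactor of a linear or quadratic factor. The best bound we know that covers all exponents and coefficients at once is that of Lenstra~\cite{Len}. It applies to any fixed number of terms, and shows that a $d$-smooth trinomial has $n=O(2^dd\log2d)$.

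Here we treat all exponents, with no restriction on the genus, and find the exact threshold. Put $\kappa(k)=2$ if $8\mid k$ and $\kappa(k)=1$ otherwise, and let
\[ \psi(k)=\phi(k)/\kappa(k),\qquad M(d)=\max\{k:\psi(k)\leq d\}. \]
Then $2M(d)\sim4e^{\gamma}d\log\log d$, and the first values are as follows.
\begin{center}
\begin{tabular}{c|cccccc}
$d$ & 1 & 2--3 & 4--7 & 8--11 & 12--15 & 16\\ \hline
$2M(d)$ & 4 & 16 & 48 & 96 & 144 & 240
\end{tabular}
\end{center}
Our main result, Theorem~\ref{main}, says that $d$-smooth trinomials satisfy the sharp bound $n\leq2M(d)$, with finitely many exceptions for each $d$ and none for $d\leq5$. We have not been able to remove the exceptions for $d\geq6$. For small $d$ we work over $\Q_2$ and $\Q_3$, refining Lenstra's analysis of clusters of roots and using a count of Kelley and Owen~\cite{KO}. For general $d$ we combine Kummer theory with Faltings' theorem~\cite{Fal}.

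We fix the notation
\[ g=\gcd(n,m),\quad n=g\nu,\quad m=g\mu,\quad F(x)=x^\nu+Ax^\mu+B,\quad t=A^\nu/B^{\nu-\mu}, \]
so that $f(x)=F(x^g)$. Two trinomials are {\it equivalent} if they have the same $n,m,t$, that is, if they differ by scaling $x$ by an algebraic number. A root $\beta$ of $F$ is determined by $X=-\beta^\nu/B$, since $1-X=-A\beta^\mu/B$; and
\begin{equation}\label{belyi}
(1-X)^\nu/X^\mu=(-1)^{\nu-\mu}t.
\end{equation}
If $u\beta$ is another root and $[j]=(u^j-1)/(u-1)$, then $X[\nu]+(1-X)[\mu]=0$, so
\begin{equation}\label{ratio}
(X:1-X:1)=(-[\mu]:[\nu]:u^\mu[\nu-\mu]).
\end{equation}
Roots and factors are counted with multiplicity unless called distinct. By Descartes' rule, $f$ has at most four real roots, and at most three if $g$ is odd. The same bounds then hold for the number of irreducible factors of odd degree. In particular a $1$-smooth trinomial has $n\leq4=2M(1)$.

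\section{Reducibility type of binomials}
The function
\[ \rho(k)=\frac{k}{\psi(k)}=\kappa(k)\prod_{p\mid k}\frac p{p-1} \]
is multiplicative, and $\rho(k)\leq\rho(jk)$. Thus $\psi(jk)\leq j\psi(k)$, and
\begin{equation}\label{Mlow}
M(d)\geq k\lfloor d/\psi(k)\rfloor\qquad(k\geq1).
\end{equation}
The asymptotic formula for $M(d)$ follows from Landau's upper bound for $k/\phi(k)$, and from (\ref{Mlow}) with $k=4\prod_{p\leq(\log d)/2}p$. We write $\zeta_k$ for a primitive $k$th root of unity.

\begin{thm}\label{binom}
Let $K$ be a number field and $\beta\in K^*$. Then $x^k-\beta$ has an irreducible factor over $K$ of degree at least $[K(\zeta_k):K]/\kappa(k)$. There is a $d$-smooth binomial $x^k-b$, $b\in\Q^*$, if and only if $\psi(k)\leq d$.
\end{thm}

\begin{proof}
The Galois group acts on the roots as a group $G$ of affine maps of $\Z/k\Z$, whose group $U$ of multipliers has order $[K(\zeta_k):K]$. We show by induction on $k$ that any group of affine maps has an orbit of length at least $|U|/\kappa(k)$. If $G$ contains exactly $j>1$ translations, pass to $\Z/(k/j)\Z$. This divides the orbit lengths by $j$, and $|U|$ by at most $j$. So suppose $G$ contains no non-trivial translation. Then $G\cong U$ is abelian.

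For each prime power $q=p^a\,\|\,k$, let $G_q$ be the group induced on $\Z/q\Z$, and choose $x_q\in\Z/q\Z$ as follows. If $G_q$ is not a $p$-group, some element has multiplier $\not\equiv1\bmod p$. It has a unique fixed point $z$, which is then fixed by all of $G_q$. Take $x_q=z+1$, whose stabilizer in $G_q$ is trivial. If $G_q$ is a $p$-group, let $H_q\subseteq G$ consist of the maps that are trivial modulo $k/q$. This is a $p$-group that embeds in $(\Z/q\Z)^*$, so it has a cyclic subgroup of index at most $\kappa(q)$. That subgroup acts faithfully on $\Z/q\Z$, hence has a regular orbit, in which we take $x_q$.

An element of $p$-power order fixing $x=(x_q)$ now acts trivially on the components belonging to all other primes. So the Sylow $p$-subgroup of the stabilizer of $x$ is trivial or lies in one of the groups $H_q$, where it has order at most $\kappa(q)$. The stabilizer has order at most $\kappa(k)$, as required.

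It remains to exhibit a $\psi(k)$-smooth binomial. If $8\nmid k$, take $x^k-1$. If $k=2^ak'$ with $a\geq3$ and $k'$ odd, take $x^k-16^{k'}$. Its roots are products of a $k'$th root of unity and a root of $x^{2^a}-16$. The latter has degree at most $2^{a-2}$, because $x^8-16$ is $2$-smooth.
\end{proof}

\begin{cor}\label{kummer}
Let $f$ be $d$-smooth, $E=\Q(\zeta_g)$, and $\beta$ a root of $F$. Put $\delta=[E(\beta):E]$, and let $k$ be the largest divisor of $g$ for which $\beta$ is a $k$th power in $E(\beta)$. Then
\[ d\geq\delta g/\rho(k)\geq\delta\psi(g). \]
If $\delta\geq\nu/2$, and in particular if $n=2m$, then $n\leq2M(d)$.
\end{cor}

\begin{proof}
By the Theorem with $K=\Q(\beta)$, some root $\gamma$ of $x^k-\beta$ has degree over $\Q$ at least $[\Q(\beta,\zeta_k):\Q]/\kappa(k)\geq\delta\psi(k)$. Let $\alpha^{g/k}=\gamma$, so that $f(\alpha)=0$. By Kummer theory $\alpha$ has degree $g/k$ over the field $E(\beta)$, which contains $\gamma$. Hence $d\geq\delta\psi(k)g/k$. Finally, (\ref{Mlow}) gives $g\delta\leq M(d)$.
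\end{proof}

\begin{cor}\label{small}
Let $f$ be $3$-smooth and $g\in\{4,6,8\}$. A rational root of $F$ has one of the following forms, with $u\in\Q$:
\[ u^2,\ -4u^4\quad(g=4);\qquad u^2,\ -27u^6\quad(g=6);\qquad 16u^8\quad(g=8). \]
An irrational root can occur only for $g=4,6$, and is then a $g$th power in $\Q(\zeta_g)$.
\end{cor}

\begin{proof}
Here $\delta=1$, so each root $\beta$ lies in $\Q(\zeta_g)$. If $\beta$ is irrational then it is quadratic. All its $g$th roots lie in $\Q(\beta)$, and so does $\zeta_g$.

If $\beta$ is rational, Capelli's theorem settles $g=4$. For $g=6$, either $\beta$ is a square, or $\beta=s^3$ with $x^4+sx^2+s^2$ reducible, which means that $s$ or $-3s$ is a square. For $g=8$, the value $\beta=-4u^4$ would force all eight roots into $\Q(i)$. So $\beta=s^2$, where both $s$ and $-s$ are on the list for $g=4$.
\end{proof}

\section{Reducibility type over $\Q_2$ and $\Q_3$}
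Let $p$ be $2$ or $3$, and let $v$ be the valuation on $\overline{\Q}_p$ with $v(p)=1$. The Newton polygon of $f$ has one of three shapes:
\begin{enumerate}
\item[I.] one side, of length $n$, passing below the point given by $Ax^m$;
\item[II.] two sides, of lengths $m$ and $n-m$;
\item[III.] one side, passing through the point given by $Ax^m$.
\end{enumerate}
Fix a side, of length $L$, whose roots have valuation $\lambda=h/e$ in lowest terms. In shape II, let $\lambda',e'$ refer to the other side. The {\it residue} $\bar\alpha$ of a root $\alpha$ is the reduction of $\alpha^e/p^h$, and $r$ denotes its degree over $\F_p$. The ramification index of $\Q_p(\alpha)$ is a multiple of $e$, and the residue degree is a multiple of $r$. So $er\leq d$ if $f$ is $d$-smooth. When $d$ is odd, Descartes' rule shows that at most $4d$ roots have $er=d$.

In shapes I and II write $L=ep^cL_0$ with $p\nmid L_0$. The residues are the roots of a binomial $y^{L_0}\pm1$, and each belongs to $ep^c$ roots of $f$. Some $\bar\alpha$ has order divisible by $L_0$; we then call $\alpha$ {\it primitive}, and have $L_0\mid p^r-1$. Up to a monomial factor, $f$ equals $x^L+Cx^J+C'$, where $J=m$ in shape I, and $J=n$, $J=-m$ respectively for the two sides in shape II. Note that $\gcd(L,J)=g$. With $\eta=-C\alpha^{J-L}$, a non-zero $u\alpha$ is a root if and only if
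\begin{equation}\label{cluster}
u^L-1=\eta(u^J-1).
\end{equation}
Here $v(\eta)>0$, and in shape II we have $v(\eta)=(n-L)|\lambda-\lambda'|$. We call $\alpha$ {\it special} if $v(\eta)=1<v(\eta-L/J)$.

In shape III write $g=ep^cg_0$ with $p\nmid g_0$. The residues are the roots of $T(y)=\bar F(y^{g_0})$, for a trinomial $\bar F=y^\nu\pm y^\mu\pm1$ over $\F_p$, and $n=ep^c\deg T$. In this shape no root is called special.

\begin{lem}\label{local}
Let $f$ be $d$-smooth, and $\alpha$ a root.
\begin{enumerate}
\item If $\alpha$ is not special, then
\begin{equation}\label{wild}
\phi(p^c)\leq e\lfloor d/(er)\rfloor;
\end{equation}
and if also $c\geq1$, there is a root $u\alpha$ with $0<v(u^e-1)\leq1/\phi(p^c)$.
\item If $\alpha$ is special, then $p\,\|\,L/g$, and in shape II, $n-L$ divides $\lcm(e,e')$. If moreover $p=2$ and $\alpha$ is primitive, then $L=2g$.
\end{enumerate}
\end{lem}

\begin{proof}
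(1) We may assume $c\geq1$. Let $p^s\,\|\,e$ and $a=s+c$. We first find a root $u\alpha$ with $0<v(u-1)\leq1/\phi(p^a)$. In shape III take $u=\zeta_{p^a}$. In the other shapes, putting $u=1+y$ in (\ref{cluster}) gives
\[ \sum_{j\geq1}c_jy^j=0,\qquad c_j=\binom Lj-\eta\binom Jj, \]
and the first unit coefficient is $c_{p^a}$. If there were no such $u$, Weierstrass preparation would give
\[ v(c_j)>(p^a-j)/\phi(p^a)\geq1\qquad(1\leq j\leq p^{a-1}). \]
Now if $j$ is a power of $p$ dividing an integer $N$, then $\binom Nj\in(-1)^{j-1}(N/j)(1+p\Z_p)$. Taking $j=p^{a-1}$ we find $v(\eta)+v\bigl(\binom Jj\bigr)=1$, so $v(\eta)=1$ and $v(J)\leq a-1$. Taking $j=p^{v(J)}$ we then find $v(\eta-L/J)>1$. Thus $\alpha$ is special, a contradiction.

For the root just found, $v(u^e-1)=p^sv(u-1)\leq1/\phi(p^c)$. The fields $\Q_p(\alpha)$ and $\Q_p(u\alpha)$ both contain the Teichm\"uller lift $\omega$ of $\bar\alpha$, and have ramification index at most $R=e\lfloor d/(er)\rfloor$. So $\alpha^e/p^h-\omega$ and $(u\alpha)^e/p^h-\omega$ have valuation at least $1/R$. Hence $v(u^e-1)\geq1/R$, which gives (\ref{wild}).

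(2) The first two assertions follow from $v(L/J)=v(\eta)=1$. Let $p=2$, and let $W$ be the group of numbers $2^jz$ with $j\in\Z$ and $v(z-1)>0$. It contains $\Q_2^*$, $\eta$ and $\alpha^L$, hence $\alpha^J$, hence $\alpha^g$. So $e\mid g$ and $\bar\alpha^{g/e}=1$. For primitive $\alpha$ this gives $eL_0\mid g$, and $L/g$ is a power of $2$.
\end{proof}

\begin{lem}\label{III2}
Suppose $n>2m$ and $f$ has shape {\rm III} at $2$. If $f$ is $5$-smooth then $n\leq46$. If $f$ is $3$-smooth then $n\leq6$, or $n=10$ and $g=2$.
\end{lem}

\begin{proof}
The trinomial $T$ is squarefree, since its two positive exponents are not both even. It has degree at least $3$ and no root in $\F_2$, so some residue has $r\geq3$. Hence $e=1$, and $2^c\leq2$ by (\ref{wild}). For $q=5,7$, a multiple of the cyclotomic polynomial $\Phi_q$ over $\F_2$ has $0$ or $q$ terms when reduced modulo $y^q-1$, so $\Phi_q\nmid T$. Thus $T$ has at most one quadratic, one cubic and two quartic irreducible factors. In the $3$-smooth case $\deg T$ is $3$ or $5$. In the $5$-smooth case at most $20$ roots of $f$ have $r=5$, so $n\leq2\cdot13+20$.
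\end{proof}

The counting argument in the next lemma is that of \cite{KO}.

\begin{lem}\label{III3}
Suppose $f$ has shape {\rm III} at $3$. Then $\bar F$ has at least $\nu-1$ distinct roots, and no two of them have ratio $-1$. If $j$ distinct roots lie in a multiplicative group of order $w$, then $j(j-1)<w$. Consequently:
\begin{enumerate}
\item if all residues lie in $\F_9$, then $\nu\leq4$;
\item if $f$ is $3$-smooth, then $\nu\leq7$, and $\nu\leq5$ when $g=2$;
\item if $f$ is $5$-smooth, then $\nu\leq28$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $X$ for the roots of $\bar F$ as in the Introduction. A multiple root satisfies $\nu X+\mu(1-X)=0$, which determines it and requires $3\nmid\nu\mu(\nu-\mu)$. A triple root would also satisfy $\nu^2X+\mu^2(1-X)=0$, which is then impossible. By (\ref{ratio}), valid over any field, an ordered pair of distinct roots is determined by its ratio. This excludes the ratio $-1$ and gives $j(j-1)<w$.

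So $\bar F$ has at most $3$ distinct roots in $\F_9$ and at most $9$ in $\F_{81}$. As conjugate roots occur together, it has at most $3$ of degree $3$ and at most $15$ of degree $5$. This proves everything except the bound for $g=2$, where by (1) we may assume $e=1$. A root of $\bar F$ in $\F_9$ is then the square of a residue, which lies in $\F_{81}$ and has degree at most $3$, so lies in $\F_9$. Such a root is a fourth root of unity. Since the ratio $-1$ is excluded and $\pm\zeta_4$ are conjugate, there is at most one, and $\nu-1\leq1+3$.
\end{proof}

\section{Reducibility types with parts at most three}

\begin{thm}\label{three}
If $f$ is $3$-smooth and $n\geq9$, then $(n,m)$ is one of
\[ (9,1),\quad(9,3),\quad(10,2),\quad(11,3),\quad(12,4),\quad(12,6),\quad(16,8). \]
\end{thm}

\begin{proof}
We first prove this with $(9,2)$, $(10,4)$, $(14,6)$ added to the list. Corollary~\ref{kummer} gives $g\in\{1,2,3,4,6,8\}$, which settles $n=2m$. So let $n>2m$. By Lemma~\ref{III2} we may assume that $f$ has shape I or II at $2$.

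Take a primitive root on a side of length $L$. Then $(e,r)$ is $(1,1)$, $(2,1)$, $(3,1)$, $(1,2)$ or $(1,3)$. If the root is not special, (\ref{wild}) shows that $L$ divides $4,8,12,6,14$ respectively. If it is special, then $L=2g$, the shape is II, and $g$ divides $\lcm(e,e')$, so again $L\mid12$. Thus
\[ L\in\{1,2,3,4,6,7,8,12,14\}. \]
If $L=14$, twelve roots have $r=3$. If $L=12$ then $e=3$; for otherwise $(e,r)=(1,2)$, the root is special, and $g=6$ divides $e'\leq3$. So a side of length $12$ or $14$ supplies twelve roots of degree $3$ over $\Q$, and $f$ has four irreducible cubic factors.

We shall compare this with the polygon at $3$. There $L_0\mid3^r-1$ and $er\leq3$ show that, in shapes I and II,
\begin{equation}\label{tame}
\text{the part of $L$ prime to $3$ divides $8$ or $26$.}
\end{equation}

Case 1: no side at $2$ has length $12$ or $14$. Then $m$ and $n-m$ lie in $\{1,2,3,4,6,7,8\}$, and the pairs to be excluded are $(10,3)$, $(11,4)$, $(13,6)$, $(15,7)$. At $3$, Lemma~\ref{III3} and (\ref{tame}) leave only shape I with $n=13$. Twelve roots then have $r=3$, contrary to Descartes' rule for odd $g$.

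Case 2: some side at $2$ has length $12$ or $14$. By Descartes' rule only one side does, and $g$ is even. Further $4\nmid g$, because $i\alpha$ has degree $6$ when $\alpha$ is a real cubic number. If $g=6$ then $(n,m)=(18,6)$, and the cubic $F$ has two positive roots and one negative root, with sum zero. Corollary~\ref{small} gives $u_1^2+u_2^2=27u_3^6$, which is impossible.

So $g=2$, and the pairs to be excluded are
\[ (12,2),\ (14,2),\ (14,4),\ (16,2),\ (18,4),\ (20,6),\ (22,8). \]
Work at $3$. Lemma~\ref{III3} and (\ref{tame}) leave only $(18,4)$ and $(12,2)$ in shape I, and $(14,2)$ in shape II. For $(18,4)$ no root is special, so (\ref{wild}) forces $e=3$ and there are six cubic factors, a contradiction.

In the other two cases consider the side of length $12$. The four cubics give $f$ at least four irreducible factors of odd degree over $\Q_3$. If $e=2$, this side supplies none of them and there are too few. If $e=3$, a primitive root has $er=6$. So $e=1$, $L_0=4$ and $c=1$. By (\ref{wild}) the roots with $r=2$ are special. For $(14,2)$ this forces $e'=2$, so the short side supplies no factor of odd degree. All such factors therefore come from the two triples of roots with residues $\pm1$, and one of these triples lies in $\Q_3$. Its roots are special by Lemma~\ref{local}(1). But $J-L\equiv2\bmod4$, so $\eta/3$ has opposite reductions for $\bar\alpha=\pm1$ and $\bar\alpha=\pm\zeta_4$. They cannot both be the reduction of $L/(3J)$.

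The three added pairs are removed by results of \cite{BU}. Theorems 5.3(3) and 5.5 there, with their proofs, show that a trinomial $x^7+Ax^3+B$ with a cubic divisor has type $(3,4)$, and that a trinomial $x^9+Ax^2+B$ with a cubic divisor has type $(3,6)$. A $3$-smooth $F$ of degree $7$ or $9$ has a cubic divisor, so $(14,6)$ and $(9,2)$ do not occur. For $(10,4)$, the quintic $F$ has a divisor $x^2+ax+b$, and $f/(x^4+ax^2+b)$ is reducible. By \cite[Theorems 3.2 and 6.3]{BU}, up to scaling
\[ (a,b)=(25,125),\ (-9,108),\ (507,237276),\ (-3136,16694496). \]
In no case is $b$ or $a^2-4b$ a square, so $x^4+ax^2+b$ is irreducible.
\end{proof}

\begin{thm}\label{list}
A trinomial of degree $n\geq12$ is $3$-smooth if and only if it has one of the following forms, with $u,v,w\in\Q^*$:
\begin{enumerate}
\item $(x^4-u^2)(x^4-v^2)(x^4+4w^4)$, where $u^2+v^2=4w^4$;
\item $(x^6-a)(x^6-b)$, where $a\in\{u^2,-27u^6\}$ and $b\in\{v^2,-27v^6\}$;
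\item $(x^6-\gamma^6)(x^6-\bar\gamma^6)$, where $\gamma,\bar\gamma$ are conjugates in $\Q(\sqrt{-3})$;
\item $(x^8-16u^8)(x^8-16v^8)$.
\end{enumerate}
\end{thm}

\begin{proof}
These polynomials are $3$-smooth. Conversely, Corollary~\ref{small} deals with $(12,6)$ and $(16,8)$. For $(12,4)$ the three roots of $F$ have sum zero. If two of them are irrational, they are $\gamma^4,\bar\gamma^4$ with $\gamma\in\Q(i)$. Writing $\gamma$ as a power of $1+i$ times a $2$-adic unit shows that $\gamma^4+\bar\gamma^4$ has odd $2$-adic valuation, whereas the third root has even valuation. So all three are rational. They are as in (1), since $u^2=4v^4+4w^4$ is impossible by Fermat's theorem on sums of two fourth powers.
\end{proof}

\begin{rem}
{\rm The bound $n\leq16$ does not depend on the results quoted from \cite{BU}. The pair $(9,3)$ occurs whenever the cubic $F$ splits. We have not decided whether $(9,1)$, $(10,2)$, $(11,3)$ occur. There is no $p$-adic obstruction, since $x^m(x^8-16)+B$ splits over $\Q_p$ into factors of degree at most $3$ when $m\leq3$ and $B$ is small.}
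\end{rem}

\section{Reducibility types with parts at most five}

\begin{thm}\label{five}
There are no $5$-smooth trinomials of degree greater than $48$.
\end{thm}

\begin{proof}
Let $f$ be $5$-smooth with $n>48$. By Corollary~\ref{kummer}, $n>2m$ and $\psi(g)\leq5$. By Lemma~\ref{III2}, $f$ has shape I or II at $2$. Take a primitive root on a side of length $L$. If it were special, then $L=2g$ and $g\mid n-L\mid\lcm(e,e')$, a divisor of $60$ not exceeding $20$. As $\psi(15)=\psi(20)=8$, this would give $g\leq12$ and $n\leq44$. So (\ref{wild}) holds, and yields the following.
\begin{center}
\begin{tabular}{c|cccccccccc}
$r$&1&1&1&1&1&2&2&3&4&5\\
$e$&1&2&3&4&5&1&2&1&1&1\\ \hline
$L$ divides&8&16&12&32&40&12&24&14&30&62
\end{tabular}
\end{center}
At most $20$ roots have $er=5$, which excludes $L=40$ and $r=5$. Thus $L\leq16$ or $L\in\{20,24,30,32\}$, and $(n,m)$ is one of
\[ (50,20),\quad(52,20),\quad(54,24),\quad(56,24),\quad(62,30). \]

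Now work at $3$. In shapes I and II, the part of $L$ prime to $3$ divides $26$, $80$ or $242$. This excludes $L=32,50,52,56,62$. If $L=n=54$, then $L/g=9$, no root is special, and $c\geq2$ contradicts (\ref{wild}). If $L=30$, then $e\neq5$ by Descartes' rule, so a primitive root has $(e,r,c)=(1,4,1)$. It is special by (\ref{wild}), whence $n-L\leq e'\leq5$, which is false. So $f$ has shape III at $3$.

For the five pairs, $(g,\nu)=(10,5)$, $(4,13)$, $(6,9)$, $(8,7)$, $(2,31)$. Lemma~\ref{III3} excludes the last, and shows in the others that some residue has $r\geq3$. So $e=1$, and $c=0$ by (\ref{wild}), which excludes $g=6$. For $g=10,4,8$, the set of residues is stable under multiplication by $\zeta_g\in\F_{81}\setminus\F_3$. One of any two residues $y$, $\zeta_gy$ has even degree, so both lie in $\F_{81}$. The roots of $\bar F$ therefore lie in a group of order $80/g$, and Lemma~\ref{III3} gives $(\nu-1)(\nu-2)<80/g$. This fails in all three cases.
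\end{proof}

\section{Reducibility types with parts at most $d$}
The map (\ref{belyi}) from the $X$-line to the $t$-line has three branch points. The branch cycles are a $\nu$-cycle over $0$, a product of cycles of lengths $\mu$ and $\nu-\mu$ over $\infty$, and a transposition over a point $t_1$. The transposition exchanges letters $\mu$ steps apart in the $\nu$-cycle, so the monodromy group is $S_\nu$.

Let $Y$ be the Galois closure. For a partition $\pi$ of $\nu$, let $C_\pi$ be the quotient of $Y$ by the Young subgroup $S_\pi$. This is the curve attached to the type $\pi$: if $F$ is separable and is a product of factors of degrees $\pi$ over a number field $E$, then $t$ lifts to $C_\pi(E)$. The following lemma is in the spirit of the genus estimates in \cite{Sch1,Sch2,Sch3}.

\begin{lem}\label{genus}
Fix $\nu\geq6$, $\mu$, and a number field $E$. For all but finitely many $t$, the trinomial $F$ has an irreducible factor over $E$ of degree at least $\nu/2$.
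\end{lem}

\begin{proof}
By Faltings' theorem it suffices to show that $C_\pi$ has genus at least $2$ when all parts of $\pi$ are less than $\nu/2$. The genus is the inner product of the character of $H^0(Y,\Omega^1)$ with the permutation character on $S_\nu/S_\pi$. If $\pi'$ dominates $\pi$, the permutation character for $\pi'$ is contained in that for $\pi$ \cite{LV}. So we need only consider $(2,2,2)$ for $\nu=6$, and $(\nu-3,2,1)$ for $\nu\geq7$.

By the Riemann--Hurwitz formula, twice the genus is $2+s-c_0-c_\infty$. Here $s$ is the number of pairs of cosets exchanged by a transposition, and $c_0,c_\infty$ count the orbits of the other two branch cycles. For $(2,2,2)$ we have $(s,c_0,c_\infty)=(36,16,18)$ and genus $2$, as in \cite[Theorem 4.2]{BU}.

For $(\nu-3,2,1)$ a coset is a letter together with a disjoint pair, and
\[ s=\frac{(\nu-2)(3\nu-7)}2,\qquad c_0=\frac{(\nu-1)(\nu-2)}2. \]
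Put $l=\nu-\mu$. Over $\infty$ there are $\binom l2+\lfloor\mu/2\rfloor$ orbits with the letter in the $l$-cycle, and $\binom\mu2+\lfloor l/2\rfloor$ others. Thus $c_\infty=\lfloor l^2/2\rfloor+\lfloor\mu^2/2\rfloor\leq(\nu-1)^2/2$, and
\[ s-c_0-c_\infty\geq(\nu^2-8\nu+11)/2>0. \qedhere \]
\end{proof}

\begin{thm}\label{main}
Let $d\geq1$.
\begin{enumerate}
\item There are infinitely many inequivalent $d$-smooth trinomials of degree $2M(d)$.
\item There are only finitely many inequivalent $d$-smooth trinomials of degree greater than $2M(d)$, and none if $d\leq5$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), put $k=M(d)$ and take a $d$-smooth binomial $x^k-b$. For rational $u>0$ the trinomial $(x^k-b)(x^k-bu^k)$ is $d$-smooth, with $t=(1+u^k)^2/u^k$.

For $d\leq5$, part (2) follows from Descartes' rule and Theorems~\ref{three} and~\ref{five}. Let $d\geq6$. By (\ref{Mlow}),
\begin{equation}\label{Mlin}
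M(d)\geq24\lfloor d/4\rfloor\geq\max\{6(d-3),\,24d/7\}.
\end{equation}
Lenstra's bound leaves finitely many pairs $(n,m)$. Fix one with $n>2M(d)$. We shall discard finitely many $t$, beginning with $t_1$, and show that no $d$-smooth $f$ remains. Use the notation $E,\delta,k$ of Corollary~\ref{kummer}. Every root of $F$ has $\delta<\nu/2$, so Lemma~\ref{genus} leaves $\nu=3,4,5$.

Case 1: $\nu=5$. The curve $Y$ has $s-c_0-c_\infty\geq60-24-30>0$, so we may assume $F$ does not split over $E$. Then some root $\beta$ has $\delta=2$, and
\[ \rho(k)\geq2g/d>4M(d)/(5d)>2. \]
In particular $k\geq3$. Write $\beta=\gamma^k$ in $E(\beta)$, and let a prime denote conjugation over $E$. Then $w=\beta/\beta'+\beta'/\beta$ equals $D_k(y)$, where $y=\gamma/\gamma'+\gamma'/\gamma\in E$ and $D_k(z+z^{-1})=z^k+z^{-k}$. By (\ref{ratio}), $C_{(3,2)}$ is the $w$-line. So $f$ gives an $E$-point on the pull-back $Z$, under $D_k$, of the triple cover $C_{(2,2,1)}\to C_{(3,2)}$.

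This cover is simply branched at the three points over $t_1$ where the pair $\{\beta,\beta'\}$ avoids the double root. At these points $\beta'/\beta\neq0,\infty,\pm1$ by (\ref{ratio}), so $w\neq\pm2,\infty$ and $D_k$ is unbranched. It follows that $D_k$ does not factor through $C_{(2,2,1)}$. Hence the triple cover $Z$ of the $y$-line has no section, and is absolutely irreducible. It has at least $3k\geq9$ branch points, so genus greater than $1$. Thus only finitely many $t$ occur.

Case 2: $\nu=3$ or $4$. Now $\mu=1$ and $F$ splits over $E$. Take three roots $\beta_1,\beta_2,\beta_3$, with associated integers $k_1,k_2,k_3$, and put $z=g/d$. Since $M(d)<n/2\leq2g$, (\ref{Mlow}) gives $d<2\psi(g)$. With Corollary~\ref{kummer} and (\ref{Mlin}), we obtain
\begin{equation}\label{z}
\rho(k_j)\geq z,\qquad\rho(g)<2z,\qquad z>48/(7\nu).
\end{equation}
If $g$ is even then so is each $k_j$, as otherwise $\rho(k_j)\leq\rho(g)/2$. If $a\mid\gcd(k_1,k_3)$ and $b\mid\gcd(k_2,k_3)$, then $\beta_1/\beta_3=x^a$ and $\beta_2/\beta_3=y^b$ with $x,y\in E$. The second divided difference of $F$ at its three roots vanishes, so
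\[ \begin{array}{ll}
x^a+y^b+1=0 & (\nu=3),\\
x^{2a}+x^ay^b+y^{2b}+x^a+y^b+1=0 & (\nu=4).
\end{array} \]
A point on such a curve determines $t$, by (\ref{belyi}) and (\ref{ratio}). So we may assume that all curves arising in this way, for every ordering of the roots, have genus at most $1$.

Let $\nu=4$. For $a=b=2$ the curve is a smooth plane quartic, so $g$ is odd. For $b=1$ it is a double cover of the $x$-line branched at the roots of $3x^{2a}+2x^a+3$, of genus $a-1$. So the $k_j$ are pairwise coprime, and $z^3\leq\rho(g)<2z$. This contradicts $z>12/7$.

Let $\nu=3$, so that $z>16/7$. No two $k_j$ are coprime, since that would give $z^2\leq\rho(g)<2z$. The genus is $((a-1)(b-1)+1-\gcd(a,b))/2$. If $g$ is odd, it follows that any two $k_j$ have greatest common divisor $3$. Then $z^3\leq\frac94\rho(g)<\frac92z$, which is false. If $g$ is even, any two $k_j$ have greatest common divisor $2$ or $4$. Then $z^3\leq4\rho(g)<8z$, so $z<3$. Since $\rho(k_j)>2$, each $k_j$ is divisible by $8$ or by an odd prime, and these three divisors are different. Hence $g\geq120$ and $d>40$. But now
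\[ n=3zd<9d<12(d-3)\leq2M(d), \]
a contradiction.
\end{proof}

\section{Concluding remarks and trinomials with three rational roots}
Bremner and Ulas \cite[Conjecture 7.3]{BU} conjecture that $x^n+Ax+B$ never has type $(1,1,1,n-3)$ for $n\geq4$, and prove this for $n=5$ and for even $n$. The underlying equation was studied by Ward~\cite{Wa}; Apostol~\cite{Ap} credits him with the cases of even and of prime $n$. We cannot prove the conjecture, but a Liouville argument gives it when $A$ has few prime factors. After scaling we may take $A$ and $B$ to be integers.

\begin{thm}\label{few}
Let $\gcd(n,m)=1$, let $A,B\in\Z$, and let $s$ be the number of primes dividing $A$. If $f$ has three distinct roots in a number field of degree $D$, then for every $\epsilon>0$
\[ n\leq c(\epsilon)D^{2+\epsilon}(s+1)^2, \]
where $c(\epsilon)$ is effectively computable.
\end{thm}

\begin{proof}
Suppose the inequality fails, with $c(\epsilon)$ large. Let $h$ be the absolute logarithmic height, and $H=h(t)/n$. We claim that every ratio $u$ of distinct roots satisfies
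\begin{equation}\label{height}
(n-1)h(u)=H+O(\log n).
\end{equation}
Choose $0\leq i<m$ and $0<j<n$ with $jm=in+1$. Then $1=[jm]-u[in]$ is a sum of fewer than $2n$ terms $\pm u^a[m]$ or $\pm u^a[n]$. So at a place with $|u|\leq1$, the largest absolute value of a coordinate on the right of (\ref{ratio}) is $1$ if the place is finite, and lies between $1/(2n)$ and $n$ otherwise. If $|u|>1$, the same holds after division by $|u|^{n-1}$, on replacing $u,m$ by $1/u,n-m$. Thus $h(X)=(n-1)h(u)+O(\log n)$. Since (\ref{belyi}) gives $h(t)=nh(X)+O(n)$, the claim follows.

Let the three roots be $\alpha,u\alpha,w\alpha$. At most two distinct roots have the same complex modulus, because $|X|$ and $|1-X|$ leave at most two choices for $X$. So $u$ and $w$ are not both roots of unity. By Dobrowolski's theorem~\cite{Dob}, one of them has height $\gg_\epsilon D^{-1-\epsilon/2}$. Then (\ref{height}) gives
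\[ \Lambda:=H/(s+1)\geq\sqrt n. \]
Moreover $u,w$ are multiplicatively independent. Otherwise one of $h(u)$, $h(w)$, $h(u/w)$ would be the sum of the other two, and (\ref{height}) would give $H=O(\log n)$.

Only $\infty$ and the primes dividing $A$ can have $|t|_p<1$. One of them therefore has $|t|_p\leq\exp(-n\Lambda)$; extend it to $\overline\Q$. By (\ref{belyi}), every root has $|1-X|_p\ll\exp(-\Lambda)$, so the same bound holds for $u^n-1$ and $w^n-1$. From the identity $nu^{n-1}/(u^n-1)=\sum_i(u-\zeta_n^i)^{-1}$ we obtain $i,j$ with
\[ |u-\zeta_n^i|_p,\ |w-\zeta_n^j|_p\ll n\exp(-\Lambda). \]
By the pigeonhole principle there is $(a,b)\neq(0,0)$ with $|a|,|b|\leq\sqrt n$ and $n\mid ai+bj$. Then $\gamma=u^aw^b$ satisfies $0<|\gamma-1|_p\ll n^2\exp(-\Lambda)$, and Liouville's inequality gives
\[ \Lambda-O(\log n)\leq D(h(\gamma)+\log2)\ll DH/\sqrt n. \]
Hence $\sqrt n\ll D(s+1)$, a contradiction.
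\end{proof}

\begin{cor}
There is an effective absolute constant $c$ such that, if $A,B$ are non-zero integers, $A$ has $s$ distinct prime factors and $n>c(s+1)^2$, then $x^n+Ax+B$ has at most two linear factors.
\end{cor}

\begin{proof}
Three distinct rational roots are excluded by the Theorem. If there is a repeated root, the trinomial scales to $x^n-nx+n-1$, which has the double root $1$. A further rational root would be a negative integer, and there is none for $n\geq4$.
\end{proof}

Taking $D\leq d^3$ in Theorem~\ref{few} shows that a $d$-smooth trinomial with integer coefficients and coprime exponents has $n\ll_\epsilon d^{6+\epsilon}(s+1)^2$, however large the coefficients are. This restricts the exceptions in Theorem~\ref{main}, but our use of Faltings' theorem gives no way to list them. We expect that there are none.

\begin{conj}
For every $d$, a trinomial over $\Q$ of degree greater than $2M(d)$ has an irreducible factor of degree greater than $d$.
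\end{conj}

\end{document}
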